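\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Al}{\mathsf{A}}
\newcommand{\Bil}{\mathsf{B}}
\newcommand{\Nil}{\mathsf{N}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\kil}{\mathsf{k}}
\newcommand{\hil}{\mathsf{h}}
\newcommand{\wh}{\widehat}
\newcommand{\khat}{\wh{\kil}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\cou}{\epsilon}
\newcommand{\dQS}{\Delta^{\mathrm{QS}}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
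\numberwithin{equation}{section}

\begin{document}

\title[Convolution cocycles in closed form]
{Quantum stochastic convolution cocycles in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorems of Lindsay and Skalski which
realise Markov-regular quantum L\'evy processes on a multiplier
$C^*$-bialgebra in Fock space, describe their generating functionals,
and classify the Markov-regular completely positive contraction
cocycles and *-homomorphic cocycles. Each such cocycle is shown to be
the compression, by an explicit isometry, of a direct sum of
convolution powers of a single representation. The representation
comes from one GNS construction. No quantum It\^o formula, structure
theory of standard cocycles, or innerness theorem for derivations is
needed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Bil$ be a multiplier $C^*$-bialgebra with counit $\cou$.
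In~\cite{LS3} Lindsay and Skalski proved that each Markov-regular
quantum L\'evy process on $\Bil$ is equivalent to a Fock space process
satisfying a quantum stochastic (QS) differential equation, and that
the generating functionals which occur are exactly those of the form
\[
b\mapsto \la\xi,\pi(b)\xi\ra-\cou(b)\|\xi\|^2,
\]
with $\pi$ a nondegenerate representation (Theorem~6.1, Corollary~6.2
and Theorem~6.3 there). They deduced this from a classification of
Markov-regular QS convolution cocycles (Proposition~5.1 and
Theorem~5.2 there). Here all of these results are given elementary
proofs, with no unitality or separability assumption. They appear as
Theorem~\ref{classification}, Theorem~\ref{main} and
Corollary~\ref{reconstruction}.

The reconstruction theorem goes back to Sch\"urmann for algebraic
*-bialgebras (\cite{Sch}), and to~\cite{LS2} for unital
$C^*$-bialgebras. The proof in~\cite{LS3} makes the bidual of $\Bil$
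into a von Neumann bialgebra, converts convolution cocycles into
standard cocycles on it, and applies the theorems of Lindsay and Wills
on existence, generators, complete positivity and multiplicativity for
these. It also imports from~\cite{LS2} the theorem that structure maps
are implemented. The closest direct treatment is that of Skalski
(\cite{Ska}). For unital $\Bil$ he analyses the stochastic generator
by a Kolmogorov construction, following Lindsay and Parthasarathy, and
obtains *-homomorphic dilations. That work takes as input the
existence of a completely bounded stochastic generator and the QS
criterion for multiplicativity.

Two observations remove the need for this machinery. First, the counit
has a support projection $p$ in $\Bil^{**}$, and each implementing
vector that is required can be written down in terms of $p$. Secondly,
once the generator is in implemented form the cocycle is given by a
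formula,
\[
l_t(b)=V_t^*\Big(\bigoplus_{n\ge0} I\ot\rho^{\star n}(b)\Big)V_t ,
\]
in which $\rho$ is a representation and $V_t$ is an isometry. Complete
positivity is then evident, as is multiplicativity when $V_t$ is
unitary. Apart from basic $C^*$-algebra theory, including
Stinespring's theorem, the proof uses only linear differential
equations with piecewise constant coefficients in a Banach algebra.

The ingredients have precedents. Conjugating a number process by Weyl
operators is the Hudson--Parthasarathy construction of the Poisson
process (\cite{HuP},~\cite{Par}). The link between Poisson generators,
coboundaries and Weyl conjugation is known in the algebraic theory
(see~\cite{Fra}), and our model of Fock space is Guichardet's
(\cite{Gui}). Lemma~\ref{kernel} adapts Sch\"urmann's GNS construction
to kernels. The use of associated semigroups comes from~\cite{LW}, and
differentiation of semigroups of positive definite kernels is found
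in~\cite{BBLS}. The support of the counit is used in~\cite{LSc} for
bialgebras of discrete type, where it lies in the algebra itself. For
compact quantum groups, the Poisson form of bounded generating
functionals (Lemma~\ref{functional}) is treated directly
in~\cite[Section~3]{Zha}. What is offered here is the resulting short
route to the full theorems.

Section~\ref{S1} draws three consequences from the existence of $p$.
The formula is established in Section~\ref{S2}, cocycles are
classified in Section~\ref{S3}, and L\'evy processes are treated in
Section~\ref{S4}. That last section depends only on
Lemma~\ref{functional} and Proposition~\ref{model}. The existence
theory for equations with arbitrary completely bounded coefficients,
also developed in~\cite{LS3}, is neither used nor reproved.

\emph{General notations.}
Inner products are linear on the right, and representations may be
degenerate. The multiplier algebra $M(\Al)$ of a $C^*$-algebra $\Al$
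is viewed inside $\Al^{**}$. A bounded linear map
$\varphi:\Al\to B(\hil)$ and its normal extension to $\Al^{**}$ share
one symbol. The extension inherits complete positivity and
multiplicativity, and for strict $\varphi$ it restricts to the strict
extension on $M(\Al)$. We call $\varphi$ \emph{preunital} if
$\varphi(1)=I$; for a representation this is nondegeneracy. We put
$\varphi_{u,v}:=\la u,\varphi(\cdot)v\ra$ and, for a character $\chi$,
shorten $\varphi-\chi(\cdot)I$ to $\varphi-\chi$. For a Hilbert space
$\kil$ and $c\in\kil$,
\[
\khat:=\Comp\oplus\kil,\quad \wh c:=(1,c),\quad e_0:=(1,0),\quad
Jc:=(0,c),\quad \dQS:=JJ^*.
\]

\section{The counit, conditional positivity and structure maps}
\label{S1}

\emph{Throughout the paper $\Bil$ is a counital multiplier
$C^*$-bialgebra.} Thus $\Bil$ is a $C^*$-algebra with a coassociative
nondegenerate *-homomorphism $\Delta:\Bil\to M(\Bil\ot\Bil)$ and a
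character $\cou$ such that
$(\id\ot\cou)\circ\Delta=(\cou\ot\id)\circ\Delta=\id$.

\subsection{Convolution}
For completely positive maps $\varphi:\Bil\to B(\hil)$ and
$\psi:\Bil\to B(\hil')$, and for linear combinations of such maps, set
$\varphi\star\psi:=(\varphi\ot\psi)\circ\Delta$. This makes $\Bil^*$ a
Banach algebra with unit $\cou$. From the definition, and the
nondegeneracy of $\Delta$,
\begin{equation}\label{conv}
(\varphi\star\psi)_{u\ot u',\,v\ot v'}=\varphi_{u,v}\star\psi_{u',v'}
\quad\text{and}\quad
(\varphi\star\psi)(1)=\varphi(1)\ot\psi(1).
\end{equation}
A convolution of representations is a composition of *-homomorphisms.
So a representation $(\rho,\Kil)$ yields representations
$\rho^{\star n}$ on $\Kil^{\ot n}$, where $\rho^{\star0}:=\cou$.

\subsection{The support of the counit}
The ultraweak closure of the ideal $\Ker\cou$ of $\Bil$ is the kernel
of $\cou$ on $\Bil^{**}$. It equals $\Bil^{**}(1-p)$ for a central
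projection $p$, and any approximate identity $(u_i)$ of $\Ker\cou$
converges ultraweakly to $1-p$. Thus
\begin{equation}\label{p}
\cou(p)=1\quad\text{and}\quad xp=px=\cou(x)p,\qquad x\in\Bil^{**}.
\end{equation}
A functional is \emph{conditionally positive} if it is positive on
$\Ker\cou$.

\begin{lemma}\label{functional}
Let $\gamma\in\Bil^*$ be conditionally positive with $\gamma(1)=0$.
Then $\gamma=(\pi-\cou)_{\xi,\xi}$ for a nondegenerate representation
$(\pi,\hil)$ of $\Bil$ and a vector $\xi\in\hil$.
\end{lemma}

\begin{proof}
The functional $\mu:=\gamma(\,\cdot\,(1-p))$ is positive, since
$\mu(b)=\lim_i\gamma(b^{1/2}u_ib^{1/2})$ for $b\in\Bil_+$.
By~\eqref{p}, $\gamma=\mu+\gamma(p)\cou=\mu-\mu(1)\cou$. Take for
$(\pi,\xi)$ the GNS pair of $\mu$, or $(\cou,0)$ if $\mu=0$.
\end{proof}

The version for kernels will be applied to $\Bil^{**}\oplus\Comp$.

\begin{lemma}\label{kernel}
Let $\Nil$ be a unital $C^*$-algebra with a character $\chi$ and a
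projection $p$ such that $\chi(p)=1$ and $xp=px=\chi(x)p$ for all $x$.
Let $\kil$ be a Hilbert space, and let $(\gamma_{c,d})_{c,d\in\kil}$
be linear functionals on $\Nil$ such that $\gamma_{c,d}(1)=\la c,d\ra$
and, for finite families $x_i\in\Nil$, $c_i\in\kil$,
\begin{equation}\label{cpd}
\sum_{i,j}\gamma_{c_i,c_j}(x_i^*x_j)\ge0
\quad\text{whenever}\quad\sum_i\chi(x_i)=0 .
\end{equation}
Then there are a representation $(\rho,\Kil)$ of $\Nil$, a vector
$\xi\in\Kil$ and a linear isometry $D:\kil\to\Kil$ such that
\[
\gamma_{c,d}=(\rho-\chi)_{\xi+Dc,\,\xi+Dd}+\la c,d\ra\chi,
\qquad c,d\in\kil .
\]
\end{lemma}

\begin{proof}
On the free left $\Nil$-module with basis $(\delta_c)_{c\in\kil}$
define a sesquilinear form by
$[x\delta_c,y\delta_d]:=\gamma_{c,d}(x^*y)$. It satisfies
$[xu,v]=[u,x^*v]$, and it is nonnegative on the submodule
\[
X:=\Big\{\sum x_i\delta_{c_i}:\ \sum\chi(x_i)=0\Big\}.
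\]
Let $\Kil$ be the Hilbert space obtained from $X$ by separation and
completion. For $u\in X$, $x\in\Nil$ and $z:=(\|x\|^21-x^*x)^{1/2}$ we
have $\|x\|^2[u,u]-[xu,xu]=[zu,zu]\ge0$. So left multiplication
induces a unital representation $\rho$ on $\Kil$.

Let $\xi$ and $Dc$ be the classes of $(1-p)\delta_0$ and
$\delta_c-\delta_0$. Since $\gamma_{c,d}(1)=\la c,d\ra$, we have
$\la Dc,Dd\ra=\la c,d\ra$. A map preserving inner products is
automatically linear, so $D$ is a linear isometry. Finally, for
$x\in\Nil$ the element $y:=x-\chi(x)1$ satisfies $yp=py=0$, whence
\begin{align*}
\big\la\xi+Dc,\rho(y)(\xi+Dd)\big\ra
&=\big[\delta_c-p\delta_0,\;y(\delta_d-p\delta_0)\big]\\
&=\gamma_{c,d}(y)=\gamma_{c,d}(x)-\la c,d\ra\chi(x).\qedhere
\end{align*}
\end{proof}

\subsection{Triples and structure maps}

\begin{defn}
A \emph{triple} $(\rho,\xi,D)$ over a Hilbert space $\kil$ consists of
a representation $(\rho,\Kil)$ of $\Bil$, a vector $\xi\in\Kil$ and a
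linear isometry $D:\kil\to\Kil$. Its \emph{associated map}
$\Bil\to B(\khat)$ is the completely bounded map
\begin{equation}\label{phi}
\varphi:=T^*(\rho-\cou)(\cdot)T,\quad\text{where }
T:\khat\to\Kil,\ (z,c)\mapsto z\xi+Dc .
\end{equation}
An \emph{$\cou$-structure map} is a linear map
$\theta:\Bil\to B(\khat)$ such that
\begin{equation}\label{structure}
\theta(a^*b)=\theta(a)^*\cou(b)+\cou(a)^*\theta(b)
+\theta(a)^*\dQS\theta(b),\qquad a,b\in\Bil .
\end{equation}
\end{defn}

For any linear map $\rho$, and $\nu:=\rho-\cou$, the identity
$\rho(a^*b)=\rho(a)^*\rho(b)$ is equivalent to
\begin{equation}\label{nu}
\nu(a^*b)=\nu(a)^*\cou(b)+\cou(a)^*\nu(b)+\nu(a)^*\nu(b).
\end{equation}
Since $T\dQS T^*=DD^*$, it follows that the associated map of a triple
is an $\cou$-structure map provided that
\begin{equation}\label{invariance}
(I-DD^*)(\rho-\cou)(b)\,T=0,\qquad b\in\Bil .
\end{equation}
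The next lemma is the implementation theorem
of~\cite[Theorem~A6]{LS2}. We prove it by putting $b=p$
in~\eqref{structure}.

\begin{lemma}\label{implemented}
Every $\cou$-structure map $\theta:\Bil\to B(\khat)$ is the associated
map of a triple of the form $(\pi,c,I_\kil)$.
\end{lemma}

\begin{proof}
By~\eqref{structure}, $\theta(a^*b)^*=\theta(b^*a)$. Products span
$\Bil$, so $\theta$ preserves adjoints. The map
$\nu:=J^*\theta(\cdot)J$ satisfies~\eqref{nu}, so $\pi:=\nu+\cou$ is a
representation on $\kil$. Moreover $\theta$ is positive, hence
bounded, on the $C^*$-algebra $\Ker\cou$. As this is closed and of
codimension one, $\theta$ is bounded on $\Bil$.

By normality,~\eqref{structure} now holds for all $b\in\Bil^{**}$.
Taking $b=p$ and using~\eqref{p} gives
$\theta(a)^*=-\theta(a)^*JJ^*\theta(p)$ for all $a\in\Bil$. Hence
$\theta(\cdot)e_0=\theta(\cdot)Jc$ for $c:=-J^*\theta(p)e_0$. In other
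words $\theta=\theta(\cdot)JT$, where $T(z,d):=zc+d$. Taking adjoints,
$\theta=T^*J^*\theta(\cdot)$ as well, and so $\theta=T^*\nu(\cdot)T$.
\end{proof}

\section{Explicit solution of the quantum stochastic differential equation}
\label{S2}

\emph{In this section and the next, a Hilbert space $\kil$ is fixed.}

\subsection{Processes, cocycles and the equation}
For an interval $E\subset\Rplus$ and a Hilbert space $\Kil$, realise
the symmetric Fock space over $L^2(E;\Kil)$ as
\[
\Fock_E(\Kil):=\Comp\oplus\bigoplus_{n\ge1}
L^2\big(\{s_1<\dots<s_n\text{ in }E\};\,\Kil^{\ot n}\big).
\]
The exponential vector $e(f)$ has components $1$ and
$f(s_1)\ot\dots\ot f(s_n)$. We have
$\la e(f),e(g)\ra=\exp\la f,g\ra$, and the exponential vectors of step
functions are total. Splitting $E$ into subintervals splits
$\Fock_E(\Kil)$, and each $e(f)$, as a tensor product. Put
$\Fock:=\Fock_{\Rplus}(\kil)$, and let $\mathbb S$ be the space of
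compactly supported right-continuous step functions $\Rplus\to\kil$.

A \emph{process} $l$ on $\Bil$ is a family of operators $l_t(b)$ in
$\Fock$, linear in $b$ and defined on the span of
$\{e(f):f\in\mathbb S\}$, such that $l_t(b)$ is the ampliation of an
operator in $\Fock_{[0,t[}(\kil)$. Bounded operators are identified
with their closures. A process is called completely positive,
contractive, and so on, when each $l_t$ is. It is determined by the
functionals
\[
\lambda^{f,g}_t:=
\big\la e(f1_{[0,t[}),\,l_t(\cdot)\,e(g1_{[0,t[})\big\ra,
\qquad f,g\in\mathbb S,\ t\ge0 .
\]
We write $\lambda_t^{c,d}$ when $f$ and $g$ take the constant values
$c$ and $d$ on $[0,t[$.

\begin{defn}
A process is a \emph{QS convolution cocycle} if these functionals are
bounded and
\[
\lambda^{f,g}_0=\cou,\qquad
\lambda^{f,g}_{s+t}=\lambda^{f,g}_s\star
\lambda_t^{f(s+\cdot),\,g(s+\cdot)} .
\]
It is \emph{Markov-regular} if each convolution semigroup
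$\lambda^{c,d}$ is norm-continuous, so that
$\lambda_t^{c,d}=\exp_\star(t\gamma_{c,d})$ for some
$\gamma_{c,d}\in\Bil^*$.
\end{defn}

Let $\varphi:\Bil\to B(\khat)$ be bounded. A process $l$ solves the QS
differential equation $dl_t=l_t\star d\Lambda_\varphi(t)$,
$l_0=\cou(\cdot)I$, if for all $f,g\in\mathbb S$ the functionals
$m_t:=\la e(f),l_t(\cdot)e(g)\ra$ form a continuous path in $\Bil^*$
with
\begin{equation}\label{qsde}
m_t=\exp\la f,g\ra\,\cou
+\int_0^t m_s\star\varphi_{\wh f(s),\wh g(s)}\,ds .
\end{equation}
As $m_t=\lambda^{f,g}_t\exp\int_t^\infty\la f(s),g(s)\ra\,ds$, this is
equivalent to
\begin{equation}\label{ode}
\lambda^{f,g}_t=\cou+\int_0^t\lambda^{f,g}_s\star
\big(\varphi_{\wh f(s),\wh g(s)}+\la f(s),g(s)\ra\cou\big)\,ds .
\end{equation}
The coefficient in~\eqref{ode} is piecewise constant. So the equation
has a unique solution in $\Bil^*$, namely the time-ordered product of
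exponentials over the intervals of constancy. In particular at most
one process solves~\eqref{qsde}; it is denoted $l^\varphi$. The
cocycle identity gives the same product decomposition, and such
products satisfy the cocycle identity. Therefore $l=l^\varphi$ \emph{if
and only if $l$ is a Markov-regular cocycle with}
\begin{equation}\label{generators}
\gamma_{c,d}=\varphi_{\wh c,\wh d}+\la c,d\ra\cou,\qquad c,d\in\kil .
\end{equation}
The vectors $\wh c$ span $\khat$, so $l^\varphi$ determines $\varphi$,
which is called its \emph{stochastic generator}.

\subsection{The process of a triple}
Let $(\rho,\xi,D)$ be a triple over $\kil$, with $T$ as
in~\eqref{phi}. Define a representation $\Pi_t$ of $\Bil$ on
$\Fock_{[0,t[}(\Kil)$ by
\[
\big(\Pi_t(b)v\big)_n(s_1,\dots,s_n):=
\rho^{\star n}(b)\,v_n(s_1,\dots,s_n),\qquad n\ge0 .
\]
For $f\in L^2([0,t[;\kil)$, regard $T\wh f=\xi+Df$ as a function on
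$[0,t[$ and set
\[
V_t\,e(f):=\alpha_t(f)\,e(T\wh f),\qquad
\alpha_t(f):=\exp\Big(-\int_0^t
\big(\tfrac12\|\xi\|^2+\la\xi,Df(s)\ra\big)\,ds\Big).
\]
Since $D$ is isometric,
\begin{equation}\label{alpha}
\overline{\alpha_t(f)}\,\alpha_t(g)=\exp\int_0^t
\big(\la f(s),g(s)\ra-\la T\wh f(s),T\wh g(s)\ra\big)\,ds .
\end{equation}
Thus $V_t$ preserves inner products and extends to an isometry
$\Fock_{[0,t[}(\kil)\to\Fock_{[0,t[}(\Kil)$. It is the second
quantisation of $D$ followed by a Weyl operator. The \emph{process of
the triple} is
\begin{equation}\label{formula}
l_t(b):=V_t^*\,\Pi_t(b)\,V_t\ot I_{\Fock_{[t,\infty[}(\kil)} .
\end{equation}

\begin{propn}\label{model}
Let $l$ be the process of a triple $(\rho,\xi,D)$ with associated map
$\varphi$. Then $l=l^\varphi$, and $l$ is a completely positive,
contractive, Markov-regular QS convolution cocycle. It is preunital if
and only if $\varphi(1)=0$, and it is *-homomorphic if $D$ is unitary.
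\end{propn}

\begin{proof}
Complete positivity and contractivity are clear from~\eqref{formula}.
If $D$ is unitary then $\Ran V_t$ contains every exponential vector, so
$V_t$ is unitary and $l_t$ is a representation.

Let $f,g\in\mathbb S$ and put $a(s):=\rho_{T\wh f(s),T\wh g(s)}$.
By~\eqref{conv},
\[
\lambda^{f,g}_t=\overline{\alpha_t(f)}\,\alpha_t(g)
\Big(\cou+\sum_{n\ge1}\int_{0\le s_1<\dots<s_n<t}
a(s_1)\star\dots\star a(s_n)\,ds_1\cdots ds_n\Big).
\]
The $n$th term of the series has norm at most $(t\sup\|a\|)^n/n!$, and
the expression $y_t$ in brackets satisfies
$y_t=\cou+\int_0^ty_s\star a(s)\,ds$. Moreover
\[
a(s)-\la T\wh f(s),T\wh g(s)\ra\cou=\varphi_{\wh f(s),\wh g(s)} .
\]
So~\eqref{alpha} and the product rule give~\eqref{ode}. Hence
$l=l^\varphi$, and in particular $l$ is a Markov-regular cocycle.

By~\eqref{conv}, evaluation at $1$ is a character of $(\Bil^*,\star)$.
Applying it to~\eqref{qsde} gives
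\[
\la e(f),l_t(1)e(g)\ra=
\exp\Big(\la f,g\ra+\int_0^t\la\wh f(s),\varphi(1)\wh g(s)\ra\,ds\Big).
\]
Therefore $l_t(1)=I$ for all $t$ exactly when $\varphi(1)=0$.
\end{proof}

\begin{rem}
The equation also holds in the strong sense. Fix $b\in\Bil$ and $t>0$.
For $s\le t$, $V_t$ is the tensor product of $V_s$ and an isometry.
Hence the adapted operator $X_s:=(l_s\star\varphi)(b)$ is an
ampliation of $(V_t\ot I)^*Y_s(V_t\ot I)$, where $Y_s$ acts at the
point $(s_1,\dots,s_n)$ as an ampliation of
$(\rho^{\star m}\star\varphi)(b)$, with $m:=\#\{i:s_i<s\}$. These
operators have norm at most $2\|T\|^2\|b\|$, so $s\mapsto X_s$ is
strongly continuous by dominated convergence. Its QS integral therefore
exists and, by the first fundamental formula (\cite{HuP},~\cite{Par}),
has matrix elements
$\int_0^t\la e(f)\ot\wh f(s),X_s(e(g)\ot\wh g(s))\ra\,ds$.
By~\eqref{conv} and~\eqref{qsde} this integral is $l_t(b)-\cou(b)I$.
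\end{rem}

\section{Completely positive and *-homomorphic cocycles}
\label{S3}

We first show that~\eqref{formula} accounts for every cocycle under
consideration.

\begin{propn}\label{converse}
Every completely positive, contractive, Markov-regular QS convolution
cocycle $l$ on $\Bil$ is the process of a triple.
\end{propn}

\begin{proof}
Equip $\Nil:=\Bil^{**}\oplus\Comp$ with the character
$\chi(x\oplus z):=\cou(x)$ and the projection $p\oplus0$, and identify
$\Bil$ with $\Bil\oplus0$. The maps
\[
L_t(x\oplus z):=l_t(x)+z\big(I-l_t(1)\big)
\]
are unital and completely positive. The functionals
$\mu^{c,d}_t:=\la e(c1_{[0,t[}),L_t(\cdot)e(d1_{[0,t[})\ra$ satisfy
\[
\mu^{c,d}_t(x\oplus z)=\lambda^{c,d}_t(x)
+z\big(\exp(t\la c,d\ra)-\lambda^{c,d}_t(1)\big).
\]
So $\mu_0^{c,d}=\chi$, and $\mu^{c,d}$ is norm-differentiable at $0$.
Its derivative there extends $\gamma_{c,d}$, and we give it the same
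name. Unitality of $L_t$ gives $\gamma_{c,d}(1_\Nil)=\la c,d\ra$.

By complete positivity, the function
$t\mapsto\sum_{i,j}\mu_t^{c_i,c_j}(x_i^*x_j)$ is nonnegative. Its
value at $0$ is $|\sum_i\chi(x_i)|^2$, and when this vanishes the
derivative at $0$ is nonnegative. This is~\eqref{cpd}. Apply
Lemma~\ref{kernel} and restrict the representation to $\Bil$. The
result is a triple whose associated map $\varphi$
satisfies~\eqref{generators}. Thus $l=l^\varphi$, which by
Proposition~\ref{model} is the process of that triple.
\end{proof}

\begin{thm}\label{classification}
Let $l$ be a Markov-regular QS convolution cocycle on $\Bil$. Within
each of the following three parts, the listed conditions are
equivalent.
\begin{enumerate}
\item[(a)]
\begin{enumerate}
\item[(i)] $l$ is completely positive and contractive.
\item[(ii)] $l=l^\varphi$, where $\varphi(1)\le0$ and
\[
\varphi=\psi-\cou(\cdot)
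\big(\dQS+|\zeta\ra\la e_0|+|e_0\ra\la\zeta|\big)
\]
for a completely positive map $\psi:\Bil\to B(\khat)$ and some
$\zeta\in\khat$.
\end{enumerate}
When these hold, $l$ is preunital exactly when $\varphi(1)=0$.
\item[(b)]
\begin{enumerate}
\item[(i)] $l$ is completely positive and preunital.
\item[(ii)] $l=l^\varphi$, where $\varphi$ is the associated map of a
triple $(\rho,\xi,D)$ with $\rho$ nondegenerate.
\end{enumerate}
\item[(c)]
\begin{enumerate}
\item[(i)] $l$ is *-homomorphic.
\item[(ii)] $l=l^\theta$ for an $\cou$-structure map $\theta$.
\item[(iii)] $l=l^\theta$, where $\theta$ is the associated map of a
triple $(\pi,c,I_\kil)$.
\end{enumerate}
When these hold, $l$ is nondegenerate exactly when $\pi$ is.
\end{enumerate}
\end{thm}

\begin{proof}
Each condition (i) makes $l$ completely positive and contractive. By
Proposition~\ref{converse}, $l$ is then the process of a triple
$(\rho,\xi,D)$, and $l=l^\varphi$ with $\varphi$ and $T$ as
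in~\eqref{phi}. For any triple, $\rho(1)$ is a projection and
\begin{equation}\label{phi1}
\varphi(1)=-T^*\big(I-\rho(1)\big)T\le0 .
\end{equation}

(a) Given (i), take $\psi:=T^*\rho(\cdot)T$ and
$\zeta:=(\frac12\|\xi\|^2,D^*\xi)$. Then
$T^*T=\dQS+|\zeta\ra\la e_0|+|e_0\ra\la\zeta|$, so (ii) holds.

Given (ii), Stinespring's theorem provides a nondegenerate
representation $(\rho_1,\Kil_1)$ and a bounded operator $R$ with
$\psi=R^*\rho_1(\cdot)R$. On $\Kil:=\Kil_1\oplus\khat$ put
\[
\rho:=\rho_1\oplus0,\qquad
T:=\begin{bmatrix}R\\(-\varphi(1))^{1/2}\end{bmatrix}:\khat\to\Kil .
\]
Then
$T^*T=\psi(1)-\varphi(1)=\dQS+|\zeta\ra\la e_0|+|e_0\ra\la\zeta|$.
Hence $TJ$ is an isometry and $\varphi$ is the associated map of the
triple $(\rho,Te_0,TJ)$. Proposition~\ref{model} now gives (i) and the
statement on preunitality.

(b) Given (i), we have $\varphi(1)=0$, so $\Ran T\subset\rho(1)\Kil$
by~\eqref{phi1}. Replacing $\Kil$ by $\rho(1)\Kil$ gives (ii). The
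converse follows from~\eqref{phi1} and Proposition~\ref{model}.

(c) Lemma~\ref{implemented} gives (ii)$\Rightarrow$(iii), and
Proposition~\ref{model} gives (iii)$\Rightarrow$(i). Assume (i), and
write $V:=V_1$, $\Pi:=\Pi_1$ and $Q:=I-DD^*$. For $b\in\Bil$, the
identity $l_1(b^*b)=l_1(b)^*l_1(b)$ reads
\[
V^*\Pi(b)^*(I-VV^*)\Pi(b)V=0,
\]
so $\Pi(b)$ leaves $\Ran V$ invariant. The zero- and one-particle
components of any $v\in\Ran V$ satisfy
\[
Qv_1(s)=v_0\,Q\xi\quad\text{for almost all }s\in[0,1[,
\]
because this closed linear condition holds for each vector
$e(\xi+Df)$. For $d\in\kil$ take $v=\Pi(b)e(T\wh d)$, viewing
$T\wh d$ as a constant function. This gives
\[
Q\rho(b)T\wh d=\cou(b)Q\xi=\cou(b)QT\wh d .
\]
Thus~\eqref{invariance} holds, so $\varphi$ is an $\cou$-structure map
and (ii) follows.

Finally, for a triple $(\pi,c,I_\kil)$ the operator $T$ is surjective.
So by~\eqref{phi1}, $\theta(1)=0$ if and only if $\pi(1)=I$, and the
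last statement follows from Proposition~\ref{model}.
\end{proof}

\begin{rem}
Suppose that $\Delta$ is only completely positive, strict and
preunital, so that $\Bil$ is a $C^*$-hyperbialgebra. The maps
$\rho^{\star n}$ and $\Pi_t$ are then still completely positive
contractions. Hence Proposition~\ref{converse} and Parts (a) and (b)
hold with the same proofs. This recovers the extension noted
in~\cite{LS3}.
\end{rem}

\section{Quantum L\'evy processes and their generating functionals}
\label{S4}

We use the definitions of~\cite{LS3}.

\begin{defn}
Let $\omega$ be a state on a $C^*$-algebra $\Al$. A \emph{weak quantum
L\'evy process} on $\Bil$ over $(\Al,\omega)$ consists of
nondegenerate *-homomorphisms $j_{s,t}:\Bil\to M(\Al)$, for
$0\le s\le t$, with two properties. First,
$\omega\circ j_{s,t}=\lambda_{t-s}$ for a convolution semigroup
$(\lambda_t)_{t\ge0}$ which starts at $\cou$ and is pointwise
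continuous at $0$. Secondly, for disjoint intervals $[s_i,t_i[$ and
$b_i\in\Bil$,
\[
\omega\Big(\prod_{i=1}^nj_{s_i,t_i}(b_i)\Big)
=\prod_{i=1}^n\lambda_{t_i-s_i}(b_i).
\]
The process is \emph{Markov-regular} if $(\lambda_t)$ is
norm-continuous, and the generator of this semigroup is then its
\emph{generating functional}. Processes with the same semigroup are
\emph{equivalent}.
\end{defn}

Let $l$ be a nondegenerate *-homomorphic Markov-regular cocycle. Take
for $\Al$ the compact operators on $\Fock$, for $\omega$ the vector
state of $e(0)$, and for $j_{s,t}$ the translate of $l_{t-s}$ acting
on the tensor factor $\Fock_{[s,t[}(\kil)$. The first property holds
with $\lambda=\lambda^{0,0}$, and the second holds because $e(0)$ is a
product vector. The result is called a Markov-regular \emph{Fock space
quantum L\'evy process}.

\begin{thm}\label{main}
For $\gamma\in\Bil^*$ the following are equivalent.
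\begin{enumerate}
\item[(i)] $\gamma$ generates a norm-continuous convolution semigroup
of states on $\Bil$.
\item[(ii)] $\gamma$ is hermitian and conditionally positive, and
$\gamma(1)=0$.
\item[(iii)] $\gamma=(\pi-\cou)_{\xi,\xi}$ for a nondegenerate
representation $(\pi,\hil)$ of $\Bil$ and a vector $\xi\in\hil$.
\item[(iv)] $\gamma$ is the generating functional of a Markov-regular
Fock space quantum L\'evy process whose cocycle is $l^\theta$ for an
$\cou$-structure map $\theta$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\lambda_t$ is a state then $(\lambda_t-\cou)/t$ has the three
properties in (ii). These pass to norm limits, so (i) implies (ii).
Lemma~\ref{functional} shows that (ii) implies (iii).

Given (iii), take $\kil=\hil$ and the triple $(\pi,\xi,I_\hil)$. It
trivially satisfies~\eqref{invariance}, so its associated map $\theta$
is an $\cou$-structure map, and $\theta(1)=0$ since $\pi(1)=I$. By
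Proposition~\ref{model} its process is $l^\theta$, a nondegenerate
*-homomorphic Markov-regular cocycle. By~\eqref{generators} the
generator of $\lambda^{0,0}$ is $\theta_{e_0,e_0}=\gamma$. This proves
(iv).

Finally (iv) implies (i), because a vector state composed with a
nondegenerate representation is a state.
\end{proof}

\begin{cor}\label{reconstruction}
Each Markov-regular weak quantum L\'evy process on $\Bil$ is
equivalent to a Fock space quantum L\'evy process governed by a QS
differential equation. The latter may be taken in the
form~\eqref{formula}, with each $V_t$ a Weyl operator.
\end{cor}

\begin{proof}
The generating functional $\gamma$ satisfies (i), and so also (iv),
with $D=I$ by the proof above. Both processes have the semigroup
$(\exp_\star t\gamma)_{t\ge0}$.
\end{proof}

\begin{thebibliography}{BBLS}

\bibitem[BBLS]{BBLS}
S.D.~Barreto, B.V.R.~Bhat, V.~Liebscher and M.~Skeide,
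Type I product systems of Hilbert modules,
\emph{J. Funct. Anal.} \textbf{212} (2004).

\bibitem[Fra]{Fra}
U.~Franz, L\'evy processes on quantum groups and dual groups, in
\emph{Quantum Independent Increment Processes II},
Lecture Notes in Math. \textbf{1866}, Springer, 2006.
See also \emph{The theory of quantum L\'evy processes},
arXiv:math/0407488.

\bibitem[Gui]{Gui}
A.~Guichardet, \emph{Symmetric Hilbert Spaces and Related Topics},
Lecture Notes in Math. \textbf{261}, Springer, 1972.

\bibitem[HuP]{HuP}
R.L.~Hudson and K.R.~Parthasarathy,
Quantum It\^o's formula and stochastic evolutions,
\emph{Comm. Math. Phys.} \textbf{93} (1984).

\bibitem[LS2]{LS2}
J.M.~Lindsay and A.G.~Skalski,
Quantum stochastic convolution cocycles II, arXiv:math/0611497.

\bibitem[LS3]{LS3}
J.M.~Lindsay and A.G.~Skalski,
Quantum stochastic convolution cocycles III, arXiv:0905.2410.

\bibitem[LSc]{LSc}
J.M.~Lindsay and A.G.~Skalski,
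Convolution semigroups of states, arXiv:0905.1296.

\bibitem[LW]{LW}
J.M.~Lindsay and S.J.~Wills,
Markovian cocycles on operator algebras adapted to a Fock filtration,
\emph{J. Funct. Anal.} \textbf{178} (2000).

\bibitem[Par]{Par}
K.R.~Parthasarathy,
\emph{An Introduction to Quantum Stochastic Calculus},
Birkh\"auser, 1992.

\bibitem[Sch]{Sch}
M.~Sch\"urmann, \emph{White Noise on Bialgebras},
Lecture Notes in Math. \textbf{1544}, Springer, 1993.

\bibitem[Ska]{Ska}
A.G.~Skalski,
Completely positive quantum stochastic convolution cocycles and their
dilations, arXiv:math/0611271.

\bibitem[Zha]{Zha}
H.~Zhang, Infinitely divisible states on finite quantum groups,
arXiv:1809.04417.

\end{thebibliography}

\end{document}
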